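\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\Chr}{Chr}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\begin{document}

\title[Hedetniemi's conjecture below $\aleph_\omega$]{The failure of Hedetniemi's conjecture below $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that Hedetniemi's conjecture for infinite graphs fails by any prescribed finite number of cardinals. The main theorem (\ref{main}) gives a natural number $m$ such that, for every $n>m$, there are two graphs of chromatic number $\aleph_n$ whose product has chromatic number $\aleph_m$. One can take $m=0$ if $\aleph_\omega$ is a strong limit cardinal, and also if it is smaller than the continuum. Moreover, the negation of the Continuum Hypothesis suffices to produce two $\aleph_2$-chromatic graphs with a countably chromatic product.
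\end{abstract}
\maketitle

\section{Introduction}

Hedetniemi's conjecture \cite{Hed}, which states that the chromatic number of the product of two graphs is the smaller of the chromatic numbers of the factors, is false for both finite and infinite graphs. The extent of its failure is measured by the function of Poljak and R\"odl \cite{PR},
$$\varphi(\nu)=\min\{\Chr(G\times H):\Chr(G)\geq\nu \mbox{ and }\Chr(H)\geq\nu\},$$
which makes sense for every cardinal $\nu$. The conjecture says that $\varphi(\nu)=\nu$. For finite graphs it was refuted by Shitov \cite{Shi}, and Raanes \cite{Raa} has recently shown that $\varphi(\nu)\leq 4$ for all finite $\nu$.

The infinite case has a longer history. In 1985 Hajnal \cite{Haj} proved in ZFC that $\varphi(\kappa^+)\leq\kappa$ for every infinite $\kappa$, so that the conjecture fails by a gap of one cardinal. Soukup \cite{Sou} then obtained a gap of two cardinals by forcing: it is consistent with the GCH that $\varphi(\aleph_2)=\aleph_0$. Answering questions of Hajnal, Rinot \cite{Rin} used a combination of the square and diamond principles to show that, in the constructible universe, there are graphs of arbitrarily large chromatic number with a countably chromatic product. (See \cite{Sou2} for a recent account.) Rinot's conclusion is incompatible with large cardinals, since Hajnal's proof that $\varphi(\aleph_0)=\aleph_0$ also gives $\varphi(\kappa)=\kappa$ for strongly compact $\kappa$.

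This left the problem of how large a gap can be obtained in ZFC. To our knowledge, nothing beyond Hajnal's gap of one was known. The graphs of Soukup and Rinot have size equal to their chromatic number, and there is an obstruction to finding such examples in ZFC. As Hajnal observed, if two graphs of size and chromatic number $\aleph_2$ have a countably chromatic product, then all their subgraphs of size $\aleph_1$ are countably chromatic. And Foreman and Laver \cite{FL} showed it to be consistent, relative to large cardinals, that no graph of size and chromatic number $\aleph_2$ has this property.

Here we show that every finite gap occurs in ZFC. In fact, $\varphi$ is bounded below $\aleph_\omega$ on the cardinals $\aleph_n$, just as it is bounded below $\aleph_0$ on the finite cardinals: there is $m<\omega$ such that $\varphi(\aleph_n)\leq\aleph_m$ for all $n<\omega$ (theorem \ref{main}). The proof combines two constructions, both of graphs larger than their chromatic number. The first one shows that, below $\aleph_\omega$, the successor in Hajnal's theorem can be replaced by the power: if $\aleph_n\leq 2^{\aleph_m}$, then $\varphi(\aleph_n)\leq\aleph_m$ (theorem \ref{thmlog}). It uses ladder systems and strong colorings, arranged so that a monochromatic edge in the product would yield more regular cardinals in a certain interval than there are. The second one shows that if $\aleph_\omega$ is a strong limit, then $\varphi(\aleph_n)=\aleph_0$ for all $n$ (theorem \ref{thmsl}). It is based on the shift graphs of Erd\H{o}s and Hajnal \cite{EH}. Both rely on Hajnal's idea of letting a vertex of one factor carry information, coherent along edges, which helps to color the other factor. We do not know whether $m=0$ is always possible (question \ref{question}).

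\section{Preliminaries}

A \emph{digraph} is a set $D$ together with an irreflexive binary relation $\to$, whose members are called \emph{arcs}. A \emph{graph} is a symmetric digraph, and the \emph{underlying graph} of a digraph is its symmetrization. We write $D^{\op}$ for $D$ with all arcs reversed, and $K_\mu$ for the complete graph on $\mu$. In the \emph{product} $D\times E$ we have $(x,y)\to(x',y')$ iff $x\to x'$ and $y\to y'$. A coloring of $D$ is \emph{proper} if the two ends of every arc get different colors, and $\Chr(D)$ is the least number of colors in a proper coloring. Thus $D$, $D^{\op}$ and the underlying graph of $D$ have the same chromatic number.

The following is the observation of Hajnal \cite{Haj} mentioned above.

\begin{proposition}
\label{hajnal}
If $A$ and $B$ are digraphs, $A$ is infinite, and $\Chr(B)>|A|$, then $\Chr(A\times B)=\Chr(A)$.
\end{proposition}

\begin{proof}
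The projection gives $\Chr(A\times B)\leq\Chr(A)$. Let $c:A\times B\to\rho$, where $\rho<\Chr(A)$. For each $y\in B$ choose an arc $x\to x'$ of $A$ and $i<\rho$ with $c(x,y)=c(x',y)=i$. There are at most $|A|$ triples $(x,x',i)$, so the same triple is chosen at both ends of some arc $y\to y'$. Then $c(x,y)=c(x',y')$, and $c$ is not proper.
\end{proof}

\subsection{Shift colorings}
Let $\kappa$ be an infinite cardinal. For distinct $r,r'\in{}^\kappa2$, let $\Delta(r,r')$ be the least ordinal at which they differ, and let
$$d(r,r')=2\cdot\Delta(r,r')+r(\Delta(r,r')).$$
Let also $d(r,r)=0$. Then $\Delta(r,r')\leq d(r,r')<\kappa$ for $r\neq r'$, and
\begin{equation}
\label{eqd}
d(r,r')\neq d(r',r'')\quad\mbox{whenever } r\neq r' \mbox{ and } r'\neq r''.
\end{equation}
Iterating $d$ gives the usual coloring of shift graphs (\cite{EH}), which we shall use in the following form.

\begin{proposition}
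\label{shift}
Let $2\leq L<\omega$, let $|S|\leq\beth_{L-1}$, and let $D$ be a digraph. Suppose that a non-constant sequence $t(x)=\langle t_1(x),\ldots,t_L(x)\rangle\in S^L$ is assigned to each $x\in D$, so that $t_j(x')=t_{j+1}(x)$ whenever $x\to x'$ and $1\leq j<L$. Then $\Chr(D)\leq\aleph_0$.
\end{proposition}

\begin{proof}
For every $k\geq1$ and every set $T$ of size at most $\beth_{k-1}$ there is $h_k:T^k\to\omega$ such that $h_k(t_1,\ldots,t_k)\neq h_k(t_2,\ldots,t_{k+1})$ whenever consecutive terms of $\langle t_1,\ldots,t_{k+1}\rangle$ are distinct. Indeed, for $k=1$ take an injection. For $k+1$, identify $T$ with a subset of ${}^{\beth_{k-1}}2$, take $h_k$ for the set $\beth_{k-1}$, and let
$$h_{k+1}(t_1,\ldots,t_{k+1})=h_k(d(t_1,t_2),\ldots,d(t_k,t_{k+1})).$$
This works by \eqref{eqd}.

Color $x$ by $h_L(t(x))$ together with the set $E(x)=\{j:t_j(x)=t_{j+1}(x)\}$. If $x\to x'$ and $E(x)=E(x')$, then for $1\leq j<L-1$ we have $j\in E(x)$ iff $j+1\in E(x)$. Since $t(x)$ is not constant, $E(x)$ and $E(x')$ are empty. Hence $h_L(t(x))\neq h_L(t(x'))$.
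\end{proof}

\subsection{Trees with many branches}
For an uncountable cardinal $\nu$, let $\log\nu$ be the least cardinal $\kappa$ with $\nu\leq2^\kappa$. If $\nu<\aleph_\omega$, then $\kappa=\log\nu$ is $\aleph_0$ or a successor cardinal. So it is regular, and $\kappa\leq2^{<\kappa}<\nu$. The next proposition is a standard counting argument (cf.\ \cite{Bau}).

\begin{proposition}
\label{tree}
Let $\aleph_0<\nu<\aleph_\omega$ and $\kappa=\log\nu$. There is $R\subseteq{}^\kappa2$ of size $\nu$ such that $\{r\rest j:r\in R,\ j<\kappa\}$ has size $\kappa$.
\end{proposition}

\begin{proof}
For every cardinal $\tau$ with $\kappa\leq\tau<\aleph_\omega$ there is a family of at most $\tau$ members of $[\tau]^\kappa$ that is cofinal under inclusion. This is clear for $\tau=\kappa$, and it passes from $\tau$ to $\tau^+$ because every member of $[\tau^+]^\kappa$ is bounded. Fix such a family for the set ${}^{<\kappa}2$, whose size is less than $\nu$, and take $\nu$ distinct members of ${}^\kappa2$. Each of them has all its proper initial segments in one member of the family. As $\nu$ is regular, the same member works for $\nu$ of them.
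\end{proof}

\begin{corollary}
\label{reduce}
Let $\aleph_0<\nu<\aleph_\omega$ and $\kappa=\log\nu$. There are functions $d:\nu\times\nu\to\kappa$ and $e_\delta:\nu\to\kappa$, for $\delta<\kappa$, such that
\begin{enumerate}
\item if $\alpha\neq\beta$ and $\beta\neq\gamma$, then $d(\alpha,\beta)\neq d(\beta,\gamma)$;
\item if $\alpha\neq\beta$ and $d(\alpha,\beta)<\delta$, then $e_\delta(\alpha)\neq e_\delta(\beta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Identify $\nu$ with the set $R$ of proposition \ref{tree}, and let $d$ be as in \eqref{eqd}. Fix an injection of $\{r\rest j:r\in R,\ j<\kappa\}$ into $\kappa$, and let $e_\delta(r)$ be the image of $r\rest\delta$.
\end{proof}

\subsection{Partition relations}
We shall use the Erd\H{o}s--Rado theorem \cite{ER}: for every infinite $\rho$ and $1\leq k<\omega$,
$$\beth_{k-1}(\rho)^+\to(\rho^+)^k_\rho.$$
We also need the following negative relation. It is a theorem of ZFC, due to Shelah for uncountable $\lambda$ and to Moore for $\lambda=\aleph_0$. A uniform proof is given by Rinot and Todorcevic in \cite{RT}.

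\begin{theorem}
\label{strong}
For every infinite regular $\lambda$ there is $c:[\lambda^+]^2\to\lambda^+$ such that, for all unbounded $A,B\subseteq\lambda^+$ and all $\xi<\lambda^+$, there are $\alpha\in A$ and $\gamma\in B$ with $\alpha<\gamma$ and $c(\alpha,\gamma)=\xi$.
\end{theorem}

\section{The ladder graphs}
\label{secladder}

In this section and the next one we fix an uncountable cardinal $\nu<\aleph_\omega$. Let $\kappa=\log\nu$, let $n\geq1$ be such that $\nu=\kappa^{+n}$, and let $R\subseteq{}^\kappa2$ be as in proposition \ref{tree}. Put
$$K=2n+2\qquad\mbox{and}\qquad\lambda_k=\nu^{+k}\quad(k\leq K).$$
Since $2^{<\kappa}<\nu$, Hausdorff's formula gives $\lambda_k^\rho=\lambda_k$ whenever $0<\rho<\kappa$.

For $1\leq k\leq K$, let $S_k=\{\alpha<\lambda_k:\cf(\alpha)=\kappa\}$. For each $\alpha\in S_K$ fix a \emph{ladder}, that is, an increasing cofinal map $\eta_\alpha:\kappa\to\alpha$. By theorem \ref{strong}, we may fix for $1\leq l\leq K$ a function
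$$c_l:[\lambda_l]^2\to S_1\times\cdots\times S_{l-1}$$
such that, for all unbounded $A,B\subseteq\lambda_l$, every member of $S_1\times\cdots\times S_{l-1}$ is of the form $c_l(\alpha,\gamma)$ with $\alpha\in A$, $\gamma\in B$ and $\alpha<\gamma$. (The only value of $c_1$ is the empty sequence.) Finally, for $k\leq K$ let
$$V_k=R\times S_1\times\cdots\times S_k.$$
Thus $V_0=R$ and $|V_k|=\lambda_k$.

\begin{definition}
\label{defladder}
Let $\sigma=\langle\sigma_1,\ldots,\sigma_K\rangle\in\{+,-\}^K$, and let $x=(r,\alpha_1,\ldots,\alpha_k)$ and $x'=(r',\alpha'_1,\ldots,\alpha'_k)$ be in $V_k$. We say that $(x,x')$ is a \emph{$\sigma$-pair} if $r\neq r'$ and the following hold for $1\leq l\leq k$:
\begin{enumerate}
\item $\eta_{\alpha_l}\rest\Delta(r,r')=\eta_{\alpha'_l}\rest\Delta(r,r')$.
\item If $\sigma_l=+$, then there is $\gamma\in\ran(\eta_{\alpha'_l})$ such that $\alpha_l<\gamma$ and $c_l(\alpha_l,\gamma)=(\alpha'_1,\ldots,\alpha'_{l-1})$.
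\item If $\sigma_l=-$, then there is $\gamma\in\ran(\eta_{\alpha_l})$ such that $\alpha'_l<\gamma$ and $c_l(\alpha'_l,\gamma)=(\alpha_1,\ldots,\alpha_{l-1})$.
\end{enumerate}
The \emph{ladder graph} $G_\sigma$ has vertex set $V_K$, with $x$ and $x'$ adjacent iff $(x,x')$ or $(x',x)$ is a $\sigma$-pair.
\end{definition}

In a $\sigma$-pair we have $\alpha_l<\alpha'_l$ if $\sigma_l=+$, and $\alpha_l>\alpha'_l$ if $\sigma_l=-$. It follows that, for any $\sigma$ and any adjacent vertices $x,x'$ of $G_\sigma$, we have $\alpha_l\neq\alpha'_l$ for all $l$, and the conclusion of (2) holds for every $l$ such that $\alpha_l<\alpha'_l$.

\begin{proposition}
\label{ladderchr}
$\Chr(G_\sigma)=\nu$, for every $\sigma$.
\end{proposition}

\begin{proof}
The projection onto $R$ is a proper coloring. For the lower bound, we show by induction on $k\leq K$ that for every $h:V_k\to\rho$, with $\rho<\nu$, there is a $\sigma$-pair $(x,x')$ in $V_k$ with $h(x)=h(x')$. For $k=0$ this holds because $|R|=\nu$.

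Let $k>0$. For each $\alpha\in S_k$, the induction hypothesis gives a $\sigma$-pair $(u,u')$ in $V_{k-1}$ and a color $i$ with $h(u,\alpha)=h(u',\alpha)=i$. There are at most $\lambda_{k-1}$ triples $(u,u',i)$, so one of them works for stationarily many $\alpha\in S_k$. Fix it, and let $j=\Delta(r,r')$, where $r$ and $r'$ are the first entries of $u$ and $u'$.

Since $j<\kappa$ and $\kappa$ is regular, the map $\alpha\mapsto\sup\ran(\eta_\alpha\rest j)$ is regressive. By Fodor's lemma, and since $\lambda_{k-1}^{|j|}<\lambda_k$, there is a stationary $A\subseteq S_k$ on which $(u,u',i)$ works and $\eta_\alpha\rest j$ is constant. The set $B=\bigcup_{\alpha\in A}\ran(\eta_\alpha)$ is unbounded in $\lambda_k$.

If $\sigma_k=+$, choose $\alpha\in A$ and $\gamma\in B$ above $\alpha$ such that $c_k(\alpha,\gamma)$ is the sequence of ordinal entries of $u'$, and then choose $\alpha'\in A$ with $\gamma\in\ran(\eta_{\alpha'})$. If $\sigma_k=-$, choose $\alpha'\in A$ and $\gamma\in B$ above $\alpha'$ such that $c_k(\alpha',\gamma)$ is the sequence of ordinal entries of $u$, and then choose $\alpha\in A$ with $\gamma\in\ran(\eta_\alpha)$. In either case $((u,\alpha),(u',\alpha'))$ is a $\sigma$-pair, and both of its members have color $i$.
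\end{proof}

\section{The main theorem for ladder graphs}

\begin{theorem}
\label{thmlog}
For every uncountable cardinal $\nu<\aleph_\omega$ there are graphs $G$ and $H$ of size less than $\aleph_\omega$ such that
$$\Chr(G)=\Chr(H)=\nu\qquad\mbox{and}\qquad\Chr(G\times H)\leq\log\nu.$$
\end{theorem}

\begin{proof}
We keep the notation of section \ref{secladder}. Let $G=G_\sigma$, where all entries of $\sigma$ are $+$, and let $H=G_\tau$, where $\tau$ has $n+1$ entries $+$ and $n+1$ entries $-$. By proposition \ref{ladderchr}, it only remains to color $G\times H$ properly with $\kappa$ colors.

Fix a sufficiently large regular cardinal $\Theta$ and a well-ordering $\lhd$ of $H(\Theta)$. Let $\mathfrak A=\langle H(\Theta),\in,\lhd\rangle$ and $P=\kappa\cup\{\lambda_K,c_1,\ldots,c_K\}$. We write a vertex of $G\times H$ as $z=(x,y)$, where
$$x=(r,\alpha_1,\ldots,\alpha_K)\qquad\mbox{and}\qquad y=(s,\alpha_{K+1},\ldots,\alpha_{2K}).$$
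Let $Z$ be the set of all elements definable in $\mathfrak A$ from parameters in
$$P\cup\bigcup_{1\leq i\leq 2K}\ran(\eta_{\alpha_i}).$$
Then $Z\preceq\mathfrak A$ and $|Z|=\kappa$. For $1\leq i\leq2K$, let $\delta_i$ be the least ordinal in $Z$ that is greater than or equal to $\alpha_i$. It exists because $\lambda_K\in Z$.

For each $i$ choose a \emph{description} of $\delta_i$. By this we mean a formula, a finite sequence from $P$, and a finite sequence of pairs $(k,\xi)\in\{1,\ldots,2K\}\times\kappa$, such that the formula defines $\delta_i$ in $\mathfrak A$ from those members of $P$ and the corresponding ordinals $\eta_{\alpha_k}(\xi)$. Choose also $j<\kappa$ above every $\xi$ occurring in these pairs. The color of $z$ consists of
\begin{enumerate}
\item the descriptions of $\delta_1,\ldots,\delta_{2K}$,
\item the ordinal $j$ and the sequences $r\rest j$ and $s\rest j$, and
\item the set $\{i:\delta_i=\alpha_i\}$.
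\end{enumerate}
By the choice of $R$, there are at most $\kappa$ colors.

Suppose, towards a contradiction, that $z$ and $z'=(x',y')$ are adjacent and have the same color. We use primes for the objects associated with $z'$.

\begin{claim}
For every $i$ we have $\delta_i=\delta'_i$, and this ordinal is greater than both $\alpha_i$ and $\alpha'_i$.
\end{claim}

\begin{proof}[Proof of claim]
By (2), $\Delta(r,r')$ and $\Delta(s,s')$ are at least $j$. So, by clause (1) of definition \ref{defladder}, $\eta_{\alpha_k}\rest j=\eta_{\alpha'_k}\rest j$ for $1\leq k\leq2K$. Thus $\delta_i$ and $\delta'_i$ are defined by the same formula from the same parameters. If $\delta_i$ were equal to one of $\alpha_i,\alpha'_i$, then by (3) it would be equal to both. But $\alpha_i\neq\alpha'_i$.
\end{proof}

Let $\mu_i=\cf(\delta_i)$. For regular $\mu$ with $\kappa<\mu\leq\lambda_K$, let
$$\zeta(\mu)=\sup(Z\cap\mu)\qquad\mbox{and}\qquad\zeta'(\mu)=\sup(Z'\cap\mu).$$
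Both are limit ordinals less than $\mu$.

\begin{claim}
\label{levels}
For every $i$ we have $\kappa<\mu_i\leq\lambda_K$, and there is an increasing function $g_i:\mu_i\to\delta_i$ in $Z\cap Z'$ such that
$$\alpha_i=g_i(\zeta(\mu_i))\qquad\mbox{and}\qquad\alpha'_i=g_i(\zeta'(\mu_i)).$$
In particular, $\alpha_i<\alpha'_i$ iff $\zeta(\mu_i)<\zeta'(\mu_i)$.
\end{claim}

\begin{proof}[Proof of claim]
The ordinal $\delta_i$ is a limit, for otherwise its predecessor would contradict its minimality. Let $g_i$ be the $\lhd$-least increasing continuous cofinal map from $\mu_i$ to $\delta_i$. It is definable from $\delta_i$, so it belongs to $Z\cap Z'$.

The set $Z\cap\delta_i$ is contained in $\alpha_i$ and contains $\ran(\eta_{\alpha_i})$. Hence its supremum is $\alpha_i<\delta_i$. If $\mu_i\leq\kappa$, then $\ran(g_i)\subseteq Z$, which is therefore impossible. So $\kappa<\mu_i\leq\delta_i\leq\lambda_K$. By elementarity, $g_i$ maps $Z\cap\mu_i$ cofinally into $Z\cap\delta_i$, and by continuity $g_i(\zeta(\mu_i))=\alpha_i$. The same argument applies to $Z'$.
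\end{proof}

\begin{claim}
\label{distinct}
The cardinals $\mu_1,\ldots,\mu_K$ are pairwise distinct, and so are $\mu_{K+1},\ldots,\mu_{2K}$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $1\leq k<l\leq K$ and $\mu_k=\mu_l=\mu$. Interchanging $z$ and $z'$ if necessary, we may assume that $\alpha_l<\alpha'_l$. By the remark after definition \ref{defladder}, there is $\gamma\in\ran(\eta_{\alpha'_l})\subseteq Z'$ such that $\alpha_l<\gamma$ and the $k$-th entry of $c_l(\alpha_l,\gamma)$ is $\alpha'_k$. By claim \ref{levels}, $\zeta(\mu)<\zeta'(\mu)$, so we may pick $\varepsilon\in Z'\cap\mu$ greater than $\zeta(\mu)$.

Let $X$ be the set of ordinals less than $\delta_k$ that occur as the $k$-th entry of $c_l(g_l(\xi),\gamma)$, for some $\xi<\varepsilon$ with $g_l(\xi)<\gamma$. All the parameters of this definition are in $Z'$, hence $X\in Z'$. As $|X|<\mu=\cf(\delta_k)$, we have $\sup X\in Z'\cap\delta_k$, and therefore $\sup X<\alpha'_k$. But $\xi=\zeta(\mu)$ witnesses that $\alpha'_k\in X$, a contradiction.

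This argument did not use the signs in $\sigma$, so it applies to $y$ and $y'$ as well.
\end{proof}

We may now assume that $(x,x')$ is a $\sigma$-pair, so that $\alpha_i<\alpha'_i$ for $1\leq i\leq K$. By claims \ref{levels} and \ref{distinct}, there are $K$ distinct cardinals $\mu$ with $\zeta(\mu)<\zeta'(\mu)$. Whichever of $(y,y')$ and $(y',y)$ is a $\tau$-pair, there are $n+1$ indices $i>K$ with $\alpha_i>\alpha'_i$. These give $n+1$ distinct cardinals $\mu$ with $\zeta(\mu)>\zeta'(\mu)$. We have thus found $K+n+1$ cardinals in the interval $(\kappa,\lambda_K]$. Since $\lambda_K=\kappa^{+(n+K)}$, this interval contains only $K+n$ cardinals. This contradiction shows that the coloring is proper.
\end{proof}

\begin{corollary}
\label{notCH}
If $0<n<\omega$ and $\aleph_n\leq2^{\aleph_0}$, then there are two graphs of size $\aleph_{3n+2}$ and chromatic number $\aleph_n$ whose product is countably chromatic. In particular, if the Continuum Hypothesis fails, then there are two $\aleph_2$-chromatic graphs with a countably chromatic product.
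\end{corollary}

\section{The strong limit case}

Theorem \ref{thmlog} says least when the continuum function grows slowly; under the GCH it gives only a gap of one. We shall now treat this situation by a different construction. Throughout the section we assume that $\aleph_\omega$ is a strong limit cardinal, so that $\beth_i<\aleph_\omega$ for all $i<\omega$.

Fix $n<\omega$. Discarding the notation of the last two sections, let
$$N=n+2,\quad w=N+1,\quad K=3n+6,\quad\theta=\beth_{2n+2},\quad\lambda=\beth_{n+K}^+.$$

\subsection{Shift digraphs with histories}

\begin{definition}
For a set of ordinals $A$ and $w\leq L\leq K$, the vertices of the digraph $D_L(A)$ are the tuples $(s,\alpha_1,\ldots,\alpha_L)$ such that
\begin{enumerate}
\item $\alpha_1<\cdots<\alpha_L$ are in $A$, and
\item $s\subseteq A$, $|s|\leq\theta$, $\alpha_1,\ldots,\alpha_w\in s$, and $\max s=\alpha_w$.
\end{enumerate}
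We call $s$ the \emph{history} of the vertex. There is an arc
$$(s,\alpha_1,\ldots,\alpha_L)\to(s',\alpha'_1,\ldots,\alpha'_L)$$
iff $s$ is an initial segment of $s'$ and $\alpha'_j=\alpha_{j+1}$ for $1\leq j<L$.

We let $D=D_K(\lambda)$.
\end{definition}

Note that $|D|\leq2^\lambda<\aleph_\omega$. The end-homogeneity argument of \cite{ER} still works in the presence of histories, and it gives the following.

\begin{proposition}
\label{Dchr}
$\Chr(D)>\beth_n$.
\end{proposition}

\begin{proof}
We show by induction on $L$, for $w\leq L\leq K$, that if $\otp(A)=\beth_{n+L}^+$, then no $c:D_L(A)\to\beth_n$ is proper.

For $L=w$, let $B$ consist of the first $\theta^+$ members of $A$. Give each increasing $w$-tuple from $B$ the color $c(B\cap(\alpha_w+1),\alpha_1,\ldots,\alpha_w)$. As $\theta=\beth_{w-1}(\beth_n)$, the Erd\H{o}s--Rado theorem gives a homogeneous set $\alpha_1<\cdots<\alpha_{w+1}$. Its first $w$ and its last $w$ members determine a monochromatic arc.

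Now let $L>w$ and $\mu=\beth_{n+L-1}$. Then $\otp(A)=(2^\mu)^+$, and $\mu^\theta=\mu$ because $n+L-1>2n+2$. For a large regular $\Theta$, take $M\preceq H(\Theta)$ of size $2^\mu$, closed under $\mu$-sequences, with $\beth_n\cup\{A,c\}\subseteq M$. Fix $a\in A$ above all members of $A\cap M$. We choose an increasing sequence $\langle b_\xi:\xi<\mu^+\rangle$ in $A\cap M$ such that
\begin{equation}
\label{endhom}
c(v,b_\xi)=c(v,a)\quad\mbox{for all }v\in D_{L-1}(\{b_\eta:\eta<\xi\}).
\end{equation}
At stage $\xi$ there are at most $\mu^\theta=\mu$ such $v$. By the closure of $M$, each of them belongs to $M$, and so do the sequence $\langle b_\eta:\eta<\xi\rangle$ and the function $v\mapsto c(v,a)$. Since $a$ satisfies the requirements on $b_\xi$, by elementarity some member of $M$ does too.

Let $B=\{b_\xi:\xi<\mu^+\}$. By the induction hypothesis, there is an arc
$$v=(s,\alpha_1,\ldots,\alpha_{L-1})\to v'=(s',\alpha_2,\ldots,\alpha_L)$$
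of $D_{L-1}(B)$ with $c(v,a)=c(v',a)$. Pick $\alpha_{L+1}\in B$ above $\alpha_L$. By \eqref{endhom}, the arc $(v,\alpha_L)\to(v',\alpha_{L+1})$ of $D_L(A)$ is monochromatic.
\end{proof}

The ordinary shift coloring lowers the number of colors by one logarithm at the cost of one coordinate. In $D\times D^{\op}$ the histories allow us to lower the number of colors in both factors, while only one of them loses a coordinate. Repeating this gives a countable coloring.

\begin{proposition}
\label{Dprod}
$\Chr(D\times D^{\op})\leq\aleph_0$.
\end{proposition}

\begin{proof}
Call a set of vertices of $D\times D^{\op}$ \emph{small} if it induces a countably chromatic digraph. Subsets and finite unions of small sets are small.

Let $\lambda_0=\lambda$, and $\lambda_{i+1}=\log\lambda_i$ for $i+1<2N$. By induction,
\begin{equation}
\label{sizes}
\beth_{n+K-i}<\lambda_i\leq\beth_{n+K+1-i}\qquad(i<2N).
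\end{equation}
As $n+K-i\geq2n+3$, all these $\lambda_i$ are greater than $\theta$. They are regular, being less than $\aleph_\omega$.

Suppose $b\leq N$ and $f$ is a function on $[\lambda]^{b+1}$. For $x=(s,\alpha_1,\ldots,\alpha_K)\in D$, let $f[x]$ be the sequence of length $K-b$ whose $j$-th term is $f(\alpha_j,\ldots,\alpha_{j+b})$. If $x\to x'$, then the $j$-th term of $f[x']$ is the $(j+1)$-th term of $f[x]$. Let $X_f$ be the set of $x\in D$ such that consecutive terms of $f[x]$ are distinct.

We shall prove the following, for all $a,b\leq N$ with $a+b<2N$, by downward induction on $a+b$.

\begin{quote}
$(\ast)_{a,b}$\quad For all $f:[\lambda]^{b+1}\to\lambda_{a+b}$ and $g:[\lambda]^{a+1}\to\lambda_{a+b}$, the set $X_f\times X_g$ is small.
\end{quote}

The proposition is $(\ast)_{0,0}$, applied with $f(\alpha)=g(\alpha)=\alpha$.

If $a=N$, then $\lambda_{a+b}\leq\beth_{K-b-1}$ by \eqref{sizes}. So $X_f$ is countably chromatic in $D$, by proposition \ref{shift} applied to the sequences $f[x]$, and $(\ast)_{a,b}$ follows by projection. If $b=N$, the same argument applies to $X_g$.

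So assume that $a,b<N$, and fix $f$ and $g$. Let $\kappa=\lambda_{a+b+1}$, and let $d$ and $\langle e_\delta:\delta<\kappa\rangle$ be given by corollary \ref{reduce} for $\lambda_{a+b}$. Define $f^+:[\lambda]^{b+2}\to\kappa$ by
$$f^+(\xi_1,\ldots,\xi_{b+2})=d\bigl(f(\xi_1,\ldots,\xi_{b+1}),f(\xi_2,\ldots,\xi_{b+2})\bigr),$$
and define $g^+:[\lambda]^{a+2}\to\kappa$ from $g$ in the same way. By corollary \ref{reduce}(1), $X_f\subseteq X_{f^+}$ and $X_g\subseteq X_{g^+}$.

If $x\in D$ has history $s$ and $i\leq\otp(s)$, let $s_i$ be the set of the first $i$ members of $s$, and let
$$p_x(i)=\sup\{f^+(t)+1:t\in[s_i]^{b+2}\}.$$
Then $p_x$ is a non-decreasing function with domain contained in $\theta^+$. Its values are less than $\kappa$, because $\kappa$ is regular and greater than $\theta$. Let $\bar p_x$ be its last value. Define $q_y$ and $\bar q_y$ in the same way from $g^+$ and the history of $y$.

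For $(x,y)\in X_f\times X_g$, write
$$f^+[x]=u=\langle u_1,u_2,\ldots\rangle\qquad\mbox{and}\qquad g^+[y]=v=\langle v_1,v_2,\ldots\rangle.$$
Both sequences have length at least $K-N=2n+4$. Since $a+2,b+2\leq w$, and a history contains the first $w$ coordinates of its vertex,
\begin{equation}
\label{first}
u_1<\bar p_x\qquad\mbox{and}\qquad v_1<\bar q_y.
\end{equation}
Along an arc $(x,y)\to(x',y')$ of $D\times D^{\op}$ we have $x\to x'$ and $y'\to y$ in $D$. Therefore, whenever the terms are defined,
\begin{equation}
\label{arc}
u'_j=u_{j+1},\qquad v'_{j+1}=v_j,\qquad p_x\subseteq p_{x'},\qquad q_{y'}\subseteq q_y.
\end{equation}

Let $\Gamma_1,\Gamma_2,\Gamma_3,\Gamma_4$ be the subsets of $X_f\times X_g$ defined, respectively, by
$$\max u<\bar p_x,\qquad\max u<\bar q_y,\qquad\max v<\bar p_x,\qquad\max v<\bar q_y,$$
and let $\Gamma_0$ be the rest of $X_f\times X_g$. It suffices to show that these five sets are small.

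\begin{claim}
$\Gamma_0$ is small.
\end{claim}

\begin{proof}[Proof of claim]
By \eqref{first}, at every vertex of $\Gamma_0$ both $\max u$ and $\max v$ are greater than both $u_1$ and $v_1$. If $u_1\leq v_1$, give the vertex the tag $(0,i)$, where $i$ is least with $u_i>v_1$. If $v_1<u_1$, give it the tag $(1,i)$, where $i$ is least with $v_i>u_1$. In either case $i\geq2$. Color the vertex by its tag and the two sets $\{j:u_j<u_{j+1}\}$ and $\{j:v_j<v_{j+1}\}$.

Suppose that $(x,y)\to(x',y')$ is a monochromatic arc in $\Gamma_0$. By \eqref{arc}, $u_j<u_{j+1}$ iff $u_{j+1}<u_{j+2}$. Since $\max u>u_1$, it follows that $u$ is increasing. Similarly $v$ is increasing, and hence so are $u'$ and $v'$. If the common tag is $(0,i)$, then
$$u'_{i-1}=u_i>v_1=v'_2>v'_1,$$
contrary to the minimality of $i$ at $(x',y')$. If it is $(1,i)$, then
$$v'_i=v_{i-1}\leq u_1<u_2=u'_1,$$
contrary to $v'_i>u'_1$.
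\end{proof}

\begin{claim}
$\Gamma_1$, $\Gamma_2$, $\Gamma_3$ and $\Gamma_4$ are small.
\end{claim}

\begin{proof}[Proof of claim]
Let $\Gamma$ be $\Gamma_1$ or $\Gamma_2$. For $(x,y)\in\Gamma$, let $h$ be $p_x$ in the first case and $q_y$ in the second. For each term $u_j$ of $u$, let $\ell_j<\theta^+$ be the least $i$ with $u_j<h(i)$. It exists by the definition of $\Gamma$.

Along an arc within $\Gamma$, one of the functions $h,h'$ end-extends the other and $u'_j=u_{j+1}$, by \eqref{arc}. Hence $\ell'_j=\ell_{j+1}$. The sequence $\ell=\langle\ell_1,\ell_2,\ldots\rangle$ has length at least $2n+4$, and $\theta^+\leq\beth_{2n+3}$. So, by proposition \ref{shift}, the vertices of $\Gamma$ at which $\ell$ is not constant form a small set.

For $\delta<\kappa$, let $\Gamma^\delta$ be the set of vertices of $\Gamma$ at which $\ell$ is constant and $h(\ell_1)=\delta$. If $\ell$ is constant at both ends of an arc within $\Gamma$, then $\ell'_1=\ell_2=\ell_1$, and so $h'(\ell'_1)=h(\ell_1)$. Thus there are no arcs between different sets $\Gamma^\delta$, and it is enough to see that each of them is small.

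If $(x,y)\in\Gamma^\delta$, then all terms of $f^+[x]$ are less than $\delta$. By corollary \ref{reduce}(2), $x\in X_{e_\delta\circ f}$. Therefore
$$\Gamma^\delta\subseteq X_{e_\delta\circ f}\times X_{g^+}.$$
Since $e_\delta\circ f:[\lambda]^{b+1}\to\lambda_{a+b+1}$ and $g^+:[\lambda]^{a+2}\to\lambda_{a+b+1}$, this set is small by $(\ast)_{a+1,b}$.

For $\Gamma_3$ and $\Gamma_4$, reverse all arcs and argue in the same way with $v$ in place of $u$. The sets $\Gamma^\delta$ are then contained in $X_{f^+}\times X_{e_\delta\circ g}$, which is small by $(\ast)_{a,b+1}$.
\end{proof}

This proves $(\ast)_{a,b}$ and completes the induction.
\end{proof}

\subsection{From digraphs to graphs}
An edge in a product of undirected graphs does not specify the relative orientation of its two projections. To deal with both orientations we use the digraph $D$ for two different values of $n$. For finite graphs, the passage from the directed to the undirected Poljak--R\"odl function is due to Tardif and Wehlau \cite{TW}.

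\begin{theorem}
\label{thmsl}
Suppose that $\aleph_\omega$ is a strong limit cardinal. For every $n<\omega$ there are graphs $G$ and $H$ of size less than $\aleph_\omega$ such that
$$\Chr(G)=\Chr(H)=\aleph_n\qquad\mbox{and}\qquad\Chr(G\times H)\leq\aleph_0.$$
\end{theorem}

\begin{proof}
Let $A$ be the digraph $D$ constructed for $n$. Choose $n'<\omega$ with $|A|\leq\beth_{n'}$, and let $B$ be the digraph $D$ constructed for $n'$. Let $G_0$ and $H_0$ be the underlying graphs of $A\times B$ and $A\times B^{\op}$. By propositions \ref{Dchr} and \ref{hajnal}, both have chromatic number $\Chr(A)>\beth_n$.

By proposition \ref{Dprod}, fix proper colorings $c_A:A\times A^{\op}\to\omega$ and $c_B:B\times B^{\op}\to\omega$. Color the vertex $((a_0,b_0),(a_1,b_1))$ of $G_0\times H_0$ by
$$\bigl(c_A(a_0,a_1),\,c_B(b_0,b_1)\bigr).$$
Given an edge of $G_0\times H_0$, name its ends so that $a_0\to a'_0$ in $A$ and $b_0\to b'_0$ in $B$. Then either $a_1\to a'_1$ and $b'_1\to b_1$, or else $a'_1\to a_1$ and $b_1\to b'_1$. In the first case the values of $c_B$ differ, and in the second case the values of $c_A$ differ. So $\Chr(G_0\times H_0)\leq\aleph_0$.

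Finally, let $G=K_{\aleph_n}\times G_0$ and $H=K_{\aleph_n}\times H_0$. By proposition \ref{hajnal} they have chromatic number exactly $\aleph_n$, and the coloring of $G_0\times H_0$ lifts to $G\times H$ along the projection.
\end{proof}

\section{The general case}

The two constructions together cover every possible behavior of the continuum function. Let $m=0$ if $\aleph_\omega$ is a strong limit cardinal, and otherwise let $m$ be the least natural number with $2^{\aleph_m}\geq\aleph_\omega$.

\begin{theorem}[ZFC]
\label{main}
Whenever $m\leq k<n<\omega$, there are graphs $G$ and $H$ of size less than $\aleph_\omega$ such that
$$\Chr(G)=\Chr(H)=\aleph_n\qquad\mbox{and}\qquad\Chr(G\times H)=\aleph_k.$$
\end{theorem}

\begin{proof}
There are graphs $G_0$ and $H_0$ of size less than $\aleph_\omega$ and chromatic number $\aleph_n$ with $\Chr(G_0\times H_0)\leq\aleph_m$. If $\aleph_\omega$ is a strong limit, they are given by theorem \ref{thmsl}. Otherwise $\log\aleph_n\leq\aleph_m$, and they are given by theorem \ref{thmlog}.

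Let $G$ and $H$ be obtained by adding a disjoint copy of $K_{\aleph_k}$ to $G_0$ and to $H_0$. Then $G\times H$ is the disjoint union of $G_0\times H_0$ and three products having $K_{\aleph_k}$ as a factor. So its chromatic number is at most $\aleph_k$. Equality holds because the diagonal of $K_{\aleph_k}\times K_{\aleph_k}$ is a complete graph.
\end{proof}

\begin{corollary}
The following are theorems of ZFC:
\begin{enumerate}
\item $\sup_{n<\omega}\varphi(\aleph_n)<\aleph_\omega$.
\item There is an infinite cardinal $\kappa$ such that, for every positive integer $n$, there are two graphs of chromatic number $\kappa^{+n}$ whose product has chromatic number $\kappa$.
\end{enumerate}
\end{corollary}

We have $m=0$ unless $2^{\aleph_0}<\aleph_\omega<\beth_\omega$. In that remaining case, corollary \ref{notCH} still gives countably chromatic products of $\aleph_n$-chromatic graphs for $\aleph_n\leq2^{\aleph_0}$, but our arguments do not decide what happens above the continuum. For instance, if the Continuum Hypothesis holds and $2^{\aleph_1}>\aleph_\omega$, they give only $\varphi(\aleph_n)\leq\aleph_1$ for all $n$.

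\begin{question}
\label{question}
Does ZFC prove that $\varphi(\aleph_n)=\aleph_0$ for all $n<\omega$? Does the Continuum Hypothesis imply that $\varphi(\aleph_2)=\aleph_0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bau}
J. E. Baumgartner, \emph{Almost-disjoint sets, the dense set problem and the partition calculus}, Ann. Math. Logic \textbf{9} (1976), 401--439.

\bibitem{EH}
P. Erd\H{o}s and A. Hajnal, \emph{On chromatic number of infinite graphs}, in: Theory of Graphs (Tihany, 1966), Academic Press, 1968, 83--98.

\bibitem{ER}
P. Erd\H{o}s and R. Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem{FL}
M. Foreman and R. Laver, \emph{Some downwards transfer properties for $\aleph_2$}, Adv. Math. \textbf{67} (1988), 230--238.

\bibitem{Haj}
A. Hajnal, \emph{The chromatic number of the product of two $\aleph_1$-chromatic graphs can be countable}, Combinatorica \textbf{5} (1985), 137--139.

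\bibitem{Hed}
S. T. Hedetniemi, \emph{Homomorphisms of graphs and automata}, Technical Report 03105-44-T, University of Michigan, 1966.

\bibitem{PR}
S. Poljak and V. R\"odl, \emph{On the arc-chromatic number of a digraph}, J. Combin. Theory Ser. B \textbf{31} (1981), 190--198.

\bibitem{Raa}
S. Raanes, \emph{Counterexamples to the weak Hedetniemi conjecture}, preprint (2026), arXiv:2608.07818.

\bibitem{Rin}
A. Rinot, \emph{Hedetniemi's conjecture for uncountable graphs}, J. Eur. Math. Soc. \textbf{19} (2017), 285--298.

\bibitem{RT}
A. Rinot and S. Todorcevic, \emph{Rectangular square-bracket operation for successor of regular cardinals}, Fund. Math. \textbf{220} (2013), 119--128.

\bibitem{Shi}
Y. Shitov, \emph{Counterexamples to Hedetniemi's conjecture}, Ann. of Math. (2) \textbf{190} (2019), 663--667.

\bibitem{Sou}
L. Soukup, \emph{On chromatic number of product of graphs}, Comment. Math. Univ. Carolin. \textbf{29} (1988), 1--12.

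\bibitem{Sou2}
L. Soukup, \emph{Hedetniemi's conjecture for uncountable complementary graphs}, preprint (2026), arXiv:2610.08027.

\bibitem{TW}
C. Tardif and D. Wehlau, \emph{Chromatic numbers of products of graphs: the directed and undirected versions of the Poljak--R\"odl function}, J. Graph Theory \textbf{51} (2006), 33--36.

\end{thebibliography}

\end{document}
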